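\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\Sch}{\mathfrak{S}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ctop}{c_{\mathrm{top}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Real}{Re}

\title{Hodge-Riemann Characteristic Classes of Ample Vector Bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all polynomials in the Chern classes of ample vector bundles that satisfy the Hodge-Riemann relations in bidegree $(1,1)$, answering a question of Ross and Toma. A non-zero combination of Schur classes does so if and only if its coefficients are non-negative, its support is connected, and finitely many explicit matrices have at most one positive eigenvalue. The criterion extends to collections of filtered bundles on compact K\"ahler manifolds, and to $H^{p,q}$ whenever $H^{p-2,q-2}=0$. For line bundles it singles out the dually Lorentzian polynomials. We deduce that these classes are closed under products, prove log-concavity statements for their derived classes, and characterize their supports.
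\end{abstract}
\maketitle

\section{Introduction}

By a theorem of Fulton and Lazarsfeld \cite{FL}, a polynomial in Chern classes is positive on all ample vector bundles exactly when it is a non-zero, non-negative combination of Schur polynomials. The next statement after positivity is the Hodge index theorem. A class $\Omega\in H^{k,k}(X,\RR)$ on a compact K\"ahler manifold of dimension $k+2$ is said to have the \emph{Hodge-Riemann property} if the form
$$(\alpha,\beta)\mapsto \int_X\alpha\beta\,\Omega\quad\text{on } H^{1,1}(X,\RR)$$
has signature $(+,-,\ldots,-)$. Ross and Toma \cite{RT1} proved that Schur classes of ample bundles have this property. Sums of Schur classes need not have it, and they asked which universal combinations of characteristic classes do \cite[\S1]{RT2}.

For collections of line bundles the answer is given by the dually Lorentzian polynomials of Ross, S\"uss and Wannerer \cite{RSW}, the converse being due to Lu and Zheng \cite{LZ}. As is pointed out in \cite[\S8.2]{RSW}, that theory does not reach bundles which do not split. Here we answer the question in general, by means of the following notion. We index Schur polynomials so that $s_{(1^k)}$ is the $k$-th Chern class.

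\begin{definition}\label{def:intro}
Let $s=\sum_{|\lambda|=k}a_\lambda s_\lambda(x_1,\ldots,x_e)$, the sum being over partitions with at most $e$ rows. For a partition $\nu$ of $k+2$ with at most $e$ rows, let $M_\nu(s)$ be the symmetric matrix indexed by the removable boxes of $\nu$ with entries
$$M_\nu(s)_{bb'}=a_{\nu-b-b'}\quad(b\neq b'),\qquad M_\nu(s)_{bb}=\sum_{\nu/\lambda\text{ is a domino containing }b}a_\lambda .$$
We call $s$ \emph{Schubert-Lorentzian} if
\begin{enumerate}
\item all $a_\lambda$ are non-negative,
\item any two partitions in the support $\{\lambda:a_\lambda\ne0\}$ can be joined within the support by moving one box at a time, and
\item every $M_\nu(s)$ has at most one positive eigenvalue.
\end{enumerate}
\end{definition}

For instance, $as_{(3)}+bs_{(2,1)}+cs_{(1,1,1)}$ is Schubert-Lorentzian if and only if $a,b,c\ge0$ and $b^2\ge ac$. Even a Schur positive, dually Lorentzian polynomial need not be Schubert-Lorentzian (Example \ref{ex:ranktwo}). Our main result is the analogue of the Fulton-Lazarsfeld theorem for the Hodge index theorem.

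\begin{theorem}[Theorem \ref{thm:weak}, Theorem \ref{thm:strict}, Theorem \ref{thm:converse}]\label{thm:main}
For a non-zero symmetric polynomial $s(x_1,\ldots,x_e)$, homogeneous of degree $k$, the following are equivalent.
\begin{enumerate}
\item $s$ is Schubert-Lorentzian.
\item $s(E)$ has the Hodge-Riemann property for every ample bundle $E$ of rank $e$ on a projective manifold of dimension $k+2$.
\item The form defined by $s(E)$ has at most one positive eigenvalue for every nef bundle $E$ of rank $e$ on a projective manifold of dimension $k+2$.
\end{enumerate}
\end{theorem}

We prove this for polynomials in the Chern classes of several filtered bundles. Schur polynomials are then replaced by products of Schubert polynomials, and Young's lattice by the Bruhat order (Definition \ref{def:general}). The remaining statements of this introduction hold in this generality unless they mention partitions or unfiltered bundles.

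\begin{theorem}[=Theorem \ref{thm:strict}, Generalized Alexandrov-Fenchel inequality for vector bundles]
Let $s\neq 0$ be Schubert-Lorentzian of degree $k$, and let $E$ be ample, possibly twisted by real $(1,1)$-classes, on a compact K\"ahler manifold $X$. If $\dim X=k+2$ and $h$ is a K\"ahler class, then for all $\alpha\in H^{1,1}(X,\RR)$
$$\Big(\int_X\alpha h\,s(E)\Big)^2\ge\int_X\alpha^2s(E)\int_Xh^2s(E),$$
with equality only for multiples of $h$. More generally, if $p,q\geq 1$, $\dim X=k+p+q$ and $H^{p-2,q-2}(X)=0$, then $s(E)$ satisfies the hard Lefschetz theorem and the Hodge-Riemann relations on $H^{p,q}(X)$.
\end{theorem}

The vanishing hypothesis is automatic if $\min(p,q)=1$, and all such bidegrees lead to the same polynomials (Theorem \ref{thm:converse}). It cannot be dropped even for Chern classes \cite[Remark 1.2]{LZ}, and we say nothing about the case in which it fails.

Some properties are easy to see from the criterion and others from the geometry. Playing the two against each other gives the following applications.

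\begin{theorem}[=Theorem \ref{thm:operators}, Proposition \ref{prop:conjugate}]
Products of Schubert-Lorentzian classes are Schubert-Lorentzian. If $\sum a_\lambda s_\lambda$ is Schubert-Lorentzian, then so is $\sum a_\lambda s_{\lambda'}$, in every rank that is at least the number of rows of each conjugate partition $\lambda'$ that occurs.
\end{theorem}

\begin{theorem}[=Corollary \ref{cor:multipliers}, Corollary \ref{cor:logconcave}, Derived classes]
Let $s$ be Schubert-Lorentzian and write $s(x+t)=\sum_i s^{(i)}(x)t^i$.
\begin{enumerate}
\item For unfiltered bundles, $\sum_i\mu_is^{(i)}(x)t^i$ is Schubert-Lorentzian for every non-negative log-concave sequence $(\mu_i)$ without internal zeros. This condition on $(\mu_i)$ is optimal.
\item For $1\le i\le j$ the polynomial $s^{(i)}s^{(j)}-s^{(i-1)}s^{(j+1)}$ is a non-negative combination of Schubert polynomials.
\end{enumerate}
\end{theorem}

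\begin{theorem}[=Theorem \ref{thm:supports}, Supports]
A set $J$ of partitions of $k$ is the support of a Schubert-Lorentzian class if and only if it is connected and satisfies a local exchange axiom. In that case $\sum_{\lambda\in J}2^{-n(\lambda)-n(\lambda')}s_\lambda$ is such a class, where $n(\lambda)=\sum_i(i-1)\lambda_i$.
\end{theorem}

\subsection{Comparison with other work}
Various sufficient conditions for the Hodge-Riemann property were known. They cover Schur classes, their derived classes and products \cite{RT1,RT2,LZ}, Schubert classes \cite{LZ}, combinations formed with P\'olya frequency sequences \cite{RT2,LZ}, and combinations coming from irreducible subvarieties of Grassmannians \cite{RT3}. For K\"ahler manifolds see \cite{RT2,RT3,LiZ}, and for an algebraic treatment of Schur classes, including higher degrees, see \cite{LS}. Lu and Zheng \cite{LZ} introduced the sets of Hodge-Riemann polynomials that we determine, and computed them for line bundles in bidegree $(1,1)$. Positivity for filtered bundles is due to Fulton \cite{Fulton2}. Hodge index inequalities among Schubert coefficients have appeared as obstructions to representing a class by an irreducible subvariety \cite{CR,HHMWW}. The main content of Theorem \ref{thm:main} is that finitely many such inequalities are also sufficient for the Hodge-Riemann property, whether or not any subvariety is present.

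The proof rests on the following picture. Pretend that $X$ maps to a flag variety and that $s$ is the class of a subvariety $Y$. The diagonal of the flag variety degenerates to a union of products of opposite Schubert varieties (see \cite{Brion}), so the surface $X\cap Y$ degenerates to a union of surfaces. Some of these lie in $X$, some lie in $Y$, and the rest are products of curves. As in the proof of Zariski's lemma, one corrects a divisor by vertical components so that the Hodge index theorem applies on each piece. Neither $Y$ nor the degeneration need exist, but the resulting identity \eqref{eq:key} always makes sense, and we verify it directly. The passage from connectedness and local signatures to a global signature is in the spirit of \cite{BH,BL}.

\subsection{Organization}
In \S\ref{sec:prelim} we fix notation and recall the case of top Chern classes, and \S\ref{sec:richardson} contains the necessary geometry of Richardson surfaces. In \S\ref{sec:SL} we define Schubert-Lorentzian classes in general and prove the part of Theorem \ref{thm:main} that concerns nef bundles. This is used in \S\ref{sec:operators} to produce operators preserving these classes, one of which is needed to treat ample bundles in \S\ref{sec:ample}. The applications are in \S\ref{sec:applications}.

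\section{Preliminaries}\label{sec:prelim}

All manifolds are compact, connected and K\"ahler, and pullbacks are usually suppressed.

\subsection{Filtered bundles}
A \emph{twisted bundle} $E\langle\delta\rangle$ consists of a holomorphic vector bundle $E$ and a class $\delta\in H^{1,1}(X,\RR)$. Its Chern roots are those of $E$ shifted by $\delta$. We call it \emph{ample} (resp.\ \emph{nef}) if $c_1(\mathcal O_{\PP(E)}(1))+\delta$ is a K\"ahler (resp.\ nef) class on the bundle $\PP(E)$ of rank one quotients. For $X$ projective and $\delta=0$ these are the usual notions. We regard a K\"ahler class as an ample twist of the trivial line bundle.

Ampleness is open in $\delta$, and twisting a nef bundle by a K\"ahler class makes it ample. Pullbacks and quotients of a nef bundle $E\langle\delta\rangle$ are nef, and so is $E^{\oplus N}\langle\delta\rangle$. (The last statement is clear from direct sum metrics for a sum of line bundles that are nef after twisting by $\delta$. The projectivization of the sum of the tautological line bundles on the $N$-fold fibre product of $\PP(E)$ surjects onto $\PP(E^{\oplus N})$, and nefness descends along surjections \cite{Paun}.)

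A \emph{filtered bundle of type} $(e_1<\cdots<e_n)$ is a chain of surjections $E_n\to\cdots\to E_1$ of bundles of ranks $e_n,\ldots,e_1$, all twisted by the same class. It is called ample, nef or globally generated if $E_n$ is, where in the last case we require the twist to be zero. We number its Chern roots so that $x_1,\ldots,x_{e_l}$ are those of $E_l$. If $n=1$ we call it \emph{unfiltered}.

We fix a list of $r$ types. The letter $E$ will denote a list of $r$ filtered bundles of these types, with independent twists, and we call $E$ ample, nef or globally generated if all its members are. Let $\calS=\bigoplus_k\calS^k$ be the ring of real polynomials in all the Chern roots that are symmetric in each block $x_{e_{l-1}+1},\ldots,x_{e_l}$, where $e_0=0$. Each $s\in\calS^k$ gives a class $s(E)\in H^{k,k}(X,\RR)$.

\subsection{Schubert calculus}
We refer to \cite{BB,Brion,Fulton1} for the following. Let $W$ be the set of $r$-tuples of permutations in $S_\infty$ whose descents lie in the respective sets $\{e_1,\ldots,e_n\}$. Under the Bruhat order $W$ is a directed poset, graded by the length $|w|$. We write $u\lessdot w$ if $w$ covers $u$. An interval of length two has three or four elements. The products of Schubert polynomials $\Sch_w$, $w\in W$, form a basis of $\calS$, and they have non-negative monomial coefficients. For unfiltered bundles, $W$ consists of tuples of partitions ordered by inclusion, and $\Sch_w$ is a product of Schur polynomials.

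Let $F=G/P$ be the product, over our list of types, of the varieties of flags of quotients $\CC^N\to Q_n\to\cdots\to Q_1$, and let $Q$ be the list of tautological filtered bundles. We always take $N$ so large that all elements of $W$ of the lengths under consideration index Schubert varieties of $F$. Fix opposite Borel subgroups $B,B^-$ and put $T=B\cap B^-$. We write $\Sigma_w$ for the $B$-stable Schubert variety of dimension $|w|$, and $\Sigma^w$ for the $B^-$-stable one of codimension $|w|$. Their classes form dual bases, and $\Sch_w(Q)=[\Sigma^w]$.

Let $H\in\calS^1$ be the sum of the first Chern classes of all steps of all $r$ filtered bundles. It is ample on $F$, and the Chevalley-Monk formula reads
\begin{equation}\label{eq:monk}
H\Sch_u=\sum_{w\gtrdot u}m(u,w)\Sch_w,\qquad H\cap[\Sigma_v]=\sum_{w\lessdot v}m(w,v)[\Sigma_w].
\end{equation}
The $m(u,w)$ are positive integers. Explicitly, if $w$ is obtained from $u$ by transposing the positions $i<j$ of one permutation, then $m(u,w)$ is the number of $l$ with $i\le e_l<j$. For unfiltered bundles they all equal $1$.

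\subsection{Hodge-Riemann relations}
Put $\varepsilon_{p,q}=i^{p-q}(-1)^{(p+q)(p+q-1)/2}$, so that $\varepsilon_{p+1,q+1}=-\varepsilon_{p,q}$. The mixed Hodge-Riemann relations \cite[Theorem A]{DN} state the following. If $\omega_0,\ldots,\omega_f$ are K\"ahler classes and $f=\dim X-p-q$, then $\varepsilon_{p,q}\int_X\alpha\bar\alpha\,\omega_1\cdots\omega_f>0$ for all non-zero $\alpha\in H^{p,q}(X)$ with $\alpha\,\omega_0\cdots\omega_f=0$.

The next lemma goes back to Bloch and Gieseker \cite{BG}; see also \cite{RT1,LZ,LiZ}. We include a proof that allows independent real twists. It uses the fibre products and Vandermonde classes of Larson and Stapledon \cite{LS}.

\begin{lemma}\label{lem:top}
Let $K_1,\ldots,K_r$ be nef twisted bundles on $X$ whose ranks $f_i\geq1$ add up to $\dim X-p-q$. Then the Hermitian form $\varepsilon_{p,q}\int_X\alpha\bar\beta\prod_i\ctop(K_i)$ on $H^{p,q}(X)$ has at most $h^{p-1,q-1}(X)$ negative eigenvalues.
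\end{lemma}
\begin{proof}
The conclusion passes to limits, so we may assume that the $K_i$ are ample. Let $Y$ be the fibre product over $X$ of $f_i$ copies of $\PP(K_i)$ for each $i$, and let $\zeta_{ij}$, $1\le j\le f_i$, be the twisted tautological classes. They are nef, and their sum $\omega$ is K\"ahler. Put
$$\Delta=\prod_i\prod_{j<j'}(\zeta_{ij}-\zeta_{ij'}),\qquad b=\deg\Delta,$$
so that $\dim Y=\dim X+2b$. Computing on a fibre shows that $\Delta^2$ pushes forward to the constant $(-1)^b\prod_if_i!$ on $X$.

The even cohomology of $\PP(K_i)$ is free of rank $f_i$ over that of $X$, and the characteristic polynomial of the tautological class acting on it has the Chern roots of $K_i$ as its roots. The $i$-th factor of $\Delta$ generates the top exterior power of this module. Taking the determinant of $1+t\zeta$ gives $\prod_j(1+t\zeta_{ij})\,\Delta=\sum_lc_l(K_i)t^l\,\Delta$. Hence with $c=\sum_ic_1(K_i)$ we have
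$$\omega\Delta=c\Delta,\qquad\prod_{i,j}(\zeta_{ij}+\epsilon\omega)\,\Delta=\Gamma_\epsilon\Delta,\quad\text{where }\Gamma_\epsilon=\prod_i\ctop(K_i\langle\epsilon c\rangle).$$
Let $\epsilon>0$ and suppose that $\alpha\Gamma_\epsilon c=0$. The mixed Hodge-Riemann relations for the classes $\omega$ and $\zeta_{ij}+\epsilon\omega$ apply to $\alpha\Delta\in H^{p+b,q+b}(Y)$, and give $\varepsilon_{p,q}\int_X\alpha\bar\alpha\Gamma_\epsilon\ge0$. By Poincar\'e duality such $\alpha$ form a subspace of codimension at most $h^{p-1,q-1}(X)$. Now let $\epsilon\to0$.
\end{proof}

We will mostly work under the assumption
\begin{equation}\label{eq:setting}
p,q\ge1,\qquad\dim X=k+p+q,\qquad H^{p-2,q-2}(X)=0,
\end{equation}
and then write $V=H^{p,q}(X)$ and $U=H^{p-1,q-1}(X)$. By hard Lefschetz $H^{p-j,q-j}(X)=0$ for all $j\ge2$. For $\alpha,\beta$ in $U$ or $V$ and a real class $\Omega$ of the complementary bidegree, put
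$$\langle\alpha,\beta\rangle_\Omega=\varepsilon_{p-1,q-1}\int_X\alpha\bar\beta\,\Omega .$$
This pairing is Hermitian. We abbreviate $\langle\,,\rangle_{\Sch_w(E)}$ to $\langle\,,\rangle_w$. In the case $p=q=1$, which the reader may wish to keep in mind, $U=\CC$ and $\varepsilon_{0,0}=1$.

\begin{definition}
Assume \eqref{eq:setting}. A class $\Omega\in H^{k,k}(X,\RR)$ has the \emph{Hodge-Riemann property on $H^{p,q}(X)$} if for every K\"ahler class $h$ the form $\langle\,,\rangle_\Omega$ is positive definite on $hU$ and negative definite on the orthogonal complement $\{\alpha\in V:\alpha h\Omega=0\}$.
\end{definition}

In particular the form is then non-degenerate, which is the hard Lefschetz theorem for $\Omega$. For $p=q=1$ it has signature $(+,-,\ldots,-)$.

\section{Richardson surfaces}\label{sec:richardson}

For $u\le v$ the Richardson variety $R_u^v=\Sigma^u\cap\Sigma_v$ is reduced and irreducible of dimension $|v|-|u|$. Its $T$-fixed points are indexed by the interval $[u,v]$. If $u\not\le v$ the intersection is empty. Since $BB^-$ is dense in $G$, the intersection of $\Sigma_v$ with a general translate of $\Sigma^u$ is a translate of $R_u^v$ by an element of $B$, so Kleiman's transversality theorem applies to it \cite[\S1.3]{Brion}.

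We also use that in type A the singular locus of a Schubert variety has codimension at least three. Indeed, Kazhdan-Lusztig polynomials of intervals of length at most two equal $1$ \cite{KL}, and in type A rationally smooth points are smooth \cite{Deodhar}. The statement passes from complete to partial flag varieties because the projection is smooth.

Fix a one-parameter subgroup of $T$ that pairs positively with all roots of $B^-$. If $u\lessdot w$, then $R_u^w$ is a $T$-invariant $\PP^1$, and the subgroup acts on its tangent line at $u$ with a positive weight, which we denote by $\ell(u,w)$.

Now let $u<v$ with $|v|=|u|+2$. For $u<w<v$ consider the curves
$$C_w=R_u^w,\qquad C^w=R_w^v$$
on the surface $R_u^v$.

\begin{lemma}\label{lem:surface}
The surface $R_u^v$ lies in the smooth loci of $\Sigma^u$ and $\Sigma_v$. If there is one element $w$ between $u$ and $v$, then $R_u^v=\PP^2$ and $C_w,C^w$ are lines. If there are two, then $R_u^v$ is a Hirzebruch surface with toric boundary $C_w,C^w,C^{w'},C_{w'}$, in this cyclic order. In both cases $C_w\cdot C^{w'}=\delta_{ww'}$.
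\end{lemma}
\begin{proof}
The singular locus of $\Sigma_v$ is a union of Schubert varieties of dimension less than $|u|$, so it misses $\Sigma^u$. The same holds with the roles reversed, and so $R_u^v$ is smooth by transversality. The torus acts on its tangent plane at $u$ by two distinct roots of $B^-$, hence has a dense orbit. So $R_u^v$ is a smooth projective toric surface with three or four fixed points, and the $C_w$, $C^w$ are distinct invariant curves on it.
\end{proof}

In the first case we put $w'=w$. In the second we choose the labels so that $C_{w'}$ and $C^w$ are fibres of a ruling. For $\PP^1\times\PP^1$ both labellings are allowed.

\begin{lemma}\label{lem:square}
There is a class $L\in H^2(R_u^v,\RR)$ with $L^2>0$ and the following property. Given vectors $c_z$, $z\in[u,v]$, in a vector space $U$, put
$$\xi_z=\frac{c_z-c_u}{\ell(u,z)},\qquad\eta_z=\frac{c_z-c_v}{\ell(z,v)}\qquad(u<z<v).$$
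Then in $H^2(R_u^v,\RR)\otimes U$ we have
$$\sum_{u<z<v}\big(C^z\otimes\xi_z+C_z\otimes\eta_z\big)=L\otimes(\xi_{w'}+\eta_w).$$
\end{lemma}
\begin{proof}
For $\PP^2$ take $L$ to be a line. Otherwise let $\phi$ be the class of a fibre and $n=C_w^2$, so that $C^{w'}=C_w-n\phi$. The two sections $C_w$ and $C^{w'}$ are equivariantly isomorphic, so $\ell(u,w)$ and $\ell(w',v)$ have the same value $\ell_1$. Put $\ell_2=\ell(u,w')$ and $\ell_3=\ell(w,v)$. These are the weights of the normal bundle of $C_w$ at $u$ and at $w$, whence $\ell_2-\ell_3=n\ell_1$. Computing $c_v-c_u$ in two ways gives
$$\ell_1(\xi_w+\eta_{w'})=\ell_2\xi_{w'}+\ell_3\eta_w .$$
The sum in question therefore equals
$$C_w\otimes(\xi_{w'}+\eta_w)+\phi\otimes(\xi_w+\eta_{w'}-n\xi_{w'})=\Big(C_w+\frac{\ell_3}{\ell_1}\phi\Big)\otimes(\xi_{w'}+\eta_w),$$
and the class in brackets has square $(\ell_2+\ell_3)/\ell_1>0$.
\end{proof}

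Let $Z_v\to\Sigma_v$ and $Z^u\to\Sigma^u$ be Bott-Samelson resolutions. They are iterated $\PP^1$-bundles, so their cohomology consists of $(j,j)$-classes.

\begin{lemma}\label{lem:resolution}
There are divisor classes $D_w$ on $Z_v$, for $w\lessdot v$, such that
$$\int_{Z_v}[\Sigma^z]=\delta_{zv},\qquad\int_{Z_v}[\Sigma^z]D_w=\delta_{zw},\qquad\int_{Z_v}[\Sigma^u]D_wD_{w'}=(C_w\cdot C_{w'})_{R_u^v}.$$
Likewise there are divisor classes $D^w$ on $Z^u$, for $w\gtrdot u$, such that
$$\int_{Z^u}[\Sigma_z]=\delta_{zu},\qquad\int_{Z^u}[\Sigma_z]D^w=\delta_{zw},\qquad\int_{Z^u}[\Sigma_v]D^wD^{w'}=(C^w\cdot C^{w'})_{R_u^v}.$$
The last number in each line is read as $0$ unless $u\lessdot w,w'\lessdot v$.
\end{lemma}
\begin{proof}
By symmetry it suffices to treat $Z_v$. On the smooth locus of $\Sigma_v$ the divisor $\Sigma_w$ is Cartier, and we let $D_w$ be the closure of its pullback. It pushes forward to $\Sigma_w$, so the first two formulas follow from the duality of the Schubert bases.

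Let $|u|=|v|-2$. By Kleiman's theorem $[\Sigma^u]$ is represented on $Z_v$ by the preimage $S$ of a general translate of $\Sigma^u$, and $S$ is reduced of pure dimension two with no component in the exceptional locus. It is empty unless $u<v$. If $u<v$ it maps birationally onto $bR_u^v$ for some $b\in B$. This surface lies in the smooth locus of $\Sigma_v$, and $b$ preserves $\Sigma_w$. So $D_w|_S$ is the pullback of $bC_w$ if $u<w$, and is trivial otherwise.
\end{proof}

The following is the Hodge index theorem on a degeneracy locus of $E$, applied to the classes coming from $X$ together with the next smaller degeneracy loci.

\begin{proposition}\label{prop:degeneracy}
Assume \eqref{eq:setting} and let $E$ be nef.
\begin{enumerate}
\item If $|v|=k+2$, then $\langle\,,\rangle_v$ is positive semidefinite on $U$.
\item If $|u|=k$, then the Hermitian form on $V\oplus\bigoplus_{w\gtrdot u}U$ given by
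$$N_u(\alpha,\xi)=\langle\alpha,\alpha\rangle_u+2\Real\sum_{w\gtrdot u}\langle\alpha,\xi_w\rangle_w+\sum_{\substack{|v|=k+2\\ u<w,w'<v}}(C^w\cdot C^{w'})_{R_u^v}\langle\xi_w,\xi_{w'}\rangle_v$$
has at most $\dim U$ positive eigenvalues.
\end{enumerate}
\end{proposition}
\begin{proof}
For each member $E_n\to\cdots\to E_1$ of the list, consider on $F\times X$ the quotient $K$ of $\Hom(\CC^N,E_n)$ by the subbundle of maps that send $\ker(\CC^N\to Q_l)$ to $\ker(E_n\to E_l)$ for all $l$. Give it the same twist as $E_n$. Then $K$ is nef, and it has a filtration with graded pieces $\Hom(\ker(Q_{l+1}\to Q_l),E_l)$, where $Q_{n+1}=\CC^N$. So the ranks of these $r$ bundles add up to $\dim F$, and the product of their top Chern classes has the form
$$\Gamma=\sum_z[\Sigma_z]\otimes p_z(E)$$
with $p_z\in\calS^{|z|}$ independent of $X$ and $E$. When $X=F$ and $E=Q$, the quotient maps $\CC^N\to E_n$ give sections whose common zero scheme is the diagonal, of class $\sum_z[\Sigma_z]\otimes[\Sigma^z]$. Since $N$ is large, we get $p_z=\Sch_z$ for $|z|\le k+2$. (This is a case of Fulton's formula \cite{Fulton1}.)

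For (1), apply Lemma \ref{lem:top} to $\Gamma$ on $Z^v\times X$ in bidegree $(p-1,q-1)$. We have $h^{p-2,q-2}(Z^v\times X)=0$, and by Lemma \ref{lem:resolution} the form restricts to $\langle\,,\rangle_v$ on $U$.

For (2), apply it on $Z^u\times X$ in bidegree $(p,q)$. We have $h^{p-1,q-1}(Z^u\times X)=\dim U$, and by Lemma \ref{lem:resolution} the value of the form on $\alpha+\sum_wD^w\xi_w$ is $-N_u(\alpha,\xi)$.
\end{proof}

For $f\in\calS$ we write $f(x+t)=\sum_if^{(i)}(x)t^i$, where $t$ is added to all Chern roots. The next lemma is a form of the positivity theorems of \cite{FL,Fulton2,LZ}.

\begin{lemma}\label{lem:positive}
Assume \eqref{eq:setting}, let $E$ be ample and let $h$ be K\"ahler. If $|z|\le k+2$, then the form $\langle\,,\rangle_\Omega$ with $\Omega=h^{k+2-|z|}\Sch_z(E)$ is positive definite on $U$.
\end{lemma}
\begin{proof}
After rescaling $h$ we have $E=E'\langle h\rangle$ with $E'$ ample, so $\Sch_z(E)=\sum_i\Sch_z^{(i)}(E')h^i$. The coefficient of $\Sch_y$ in $\Sch_z^{(i)}$ is the integral of $\Sch_z(Q\boxtimes\mathcal O(1))$ over $Z_y\times\PP^i$. It is non-negative by Kleiman's theorem, since the bundles are globally generated. So by Proposition \ref{prop:degeneracy}(1), applied to the list $(E',h)$, each summand contributes a semidefinite form. The last summand contributes $\Sch_z(1,\ldots,1)h^{k+2}$. This is positive definite on $U$, because all classes in $U$ are primitive.
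\end{proof}

\section{Schubert-Lorentzian classes}\label{sec:SL}

\begin{definition}\label{def:general}
Let $s=\sum_{|u|=k}a_u\Sch_u\in\calS^k$. For $|w|=k+1$ put $b_w=\sum_{u\lessdot w}a_um(u,w)$. For $|v|=k+2$ let $M_v(s)$ be the symmetric matrix, indexed by the elements $w\lessdot v$, that is determined by
\begin{equation}\label{eq:hessian}
M_v(s)_{ww'}=\sum_{u\lessdot w,\,u\lessdot w'}a_u\quad(w\ne w'),\qquad\sum_{w'\lessdot v}M_v(s)_{ww'}\,m(w',v)=b_w .
\end{equation}
Call two elements of $W$ \emph{adjacent} if some element covers both. We say that $s$ is \emph{Schubert-Lorentzian} if all $a_u\ge0$, the support $\{u:a_u\ne0\}$ is connected under adjacency, and every $M_v(s)$ has at most one positive eigenvalue. This includes $s=0$.
\end{definition}

For unfiltered bundles all $m(u,w)$ equal $1$. A partition covered by $\nu-b$ either has the form $\nu-b-b'$ with $b'$ another removable box of $\nu$, or differs from $\nu$ by a domino. So $M_\nu(s)$ is given by the formulas of Definition \ref{def:intro}, also for tuples of partitions.

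\begin{lemma}\label{lem:hessian}
We have $\displaystyle M_v(s)_{ww'}=\sum_ua_u(C_w\cdot C_{w'})_{R_u^v}=\int_{Z_v}s(Q)D_wD_{w'}$.
\end{lemma}
\begin{proof}
On $R_u^v$ we have $C_w\cdot C_{w'}=1$ for $w\neq w'$. By \eqref{eq:monk}, $H$ restricts to $\sum_{w'}m(w',v)C_{w'}$ and has degree $m(u,w)$ on $C_w$. So the middle expression satisfies \eqref{eq:hessian}. The second equality is Lemma \ref{lem:resolution}.
\end{proof}

We come to the main step.

\begin{proposition}\label{prop:key}
Assume \eqref{eq:setting}. Let $s\in\calS^k$ be non-zero and Schubert-Lorentzian, let $E$ be ample and let $h$ be K\"ahler. Then $\langle\,,\rangle_{s(E)}$ is positive definite on $hU$, and $\langle\alpha,\alpha\rangle_{s(E)}\le0$ for all $\alpha\in V$ orthogonal to $hU$.
\end{proposition}
\begin{proof}
The first claim follows from Lemma \ref{lem:positive}. Let $J$ be the support of $s$, and let $J_1$ and $J_2$ be the sets of elements of length $k+1$ and $k+2$ that lie above some element of $J$. Below, $u$, $w$ and $v$ range over $J$, $J_1$ and $J_2$. We will attach a vector $c_z\in U$ to each element $z$ of these three sets, and put
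$$\xi_{uw}=\frac{c_w-c_u}{\ell(u,w)}\quad(u\lessdot w),\qquad\eta_{wv}=\frac{c_w-c_v}{\ell(w,v)}\quad(w\lessdot v).$$

\emph{Step 1: the choice of $c_u$ and $c_w$.} On the space of functions $c\colon J\cup J_1\to U$ consider the Hermitian form
$$\mathcal E(c,c')=\sum_{u\lessdot w}\frac{a_u}{\ell(u,w)}\big\langle c_w-c_u,\,h(c'_w-c'_u)\big\rangle_w .$$
By Lemma \ref{lem:positive} it is positive semidefinite, and since $J$ is connected its radical consists of the constant functions. The antilinear functional $c'\mapsto\sum_ua_u\langle\alpha,hc'_u\rangle_u$ vanishes on constant functions by the assumption on $\alpha$. Hence it equals $\mathcal E(c,\cdot)$ for some $c$. Testing with functions $c'$ supported at one point, and using Lemma \ref{lem:positive} again, we obtain
\begin{align}
\langle\alpha,h\gamma\rangle_u+\sum_{w\gtrdot u}\langle\xi_{uw},h\gamma\rangle_w&=0&&\text{for all }u\in J,\ \gamma\in U,\label{eq:primitive}\\
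\sum_{u\lessdot w}a_u\xi_{uw}&=0&&\text{for all }w\in J_1.\label{eq:balance}
\end{align}
Put $\xi_u=(\xi_{uw})_{w\gtrdot u}$. Equation \eqref{eq:primitive} says that $(\alpha,\xi_u)$ is $N_u$-orthogonal to the subspace $hU\oplus0$. This subspace has dimension $\dim U$, and $N_u$ is positive definite on it. So Proposition \ref{prop:degeneracy}(2) gives
$$N_u(\alpha,\xi_u)\le0 .$$

\emph{Step 2: the choice of $c_v$.} We have $b_w>0$ for $w\in J_1$. For elements outside $J_1$, both $b_w$ and the corresponding row of $M_v(s)$ vanish. So we can choose $c_v$ such that $\sum_{w\lessdot v}b_w\eta_{wv}=0$. The vector $\mathbf m=(m(w,v))_{w\lessdot v}$ satisfies $M_v(s)\mathbf m=(b_w)$, and hence $\mathbf m^TM_v(s)\mathbf m>0$. As $M_v(s)$ has at most one positive eigenvalue, it is negative semidefinite on the hyperplane $\sum_wb_wy_w=0$. Expanding the $\eta_{wv}$ in an orthonormal basis for $\langle\,,\rangle_v$ we get
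$$P_v:=\sum_{w,w'\lessdot v}M_v(s)_{ww'}\langle\eta_{wv},\eta_{w'v}\rangle_v\le0 .$$

\emph{Step 3: the identity.} For $u<v$ let $\Theta_{uv}$ be the square of $\sum_{u<w<v}(C^w\otimes\xi_{uw}+C_w\otimes\eta_{wv})$ with respect to the tensor product of the intersection form of $R_u^v$ and $\langle\,,\rangle_v$. By Lemma \ref{lem:surface},
\begin{multline*}
\Theta_{uv}=\sum_{u<w,w'<v}\Big((C^w\cdot C^{w'})\langle\xi_{uw},\xi_{uw'}\rangle_v+(C_w\cdot C_{w'})\langle\eta_{wv},\eta_{w'v}\rangle_v\Big)\\+2\Real\sum_{u<w<v}\langle\xi_{uw},\eta_{wv}\rangle_v .
\end{multline*}
On the other hand, with the labels of Lemma \ref{lem:square},
\begin{equation}\label{eq:theta}
\Theta_{uv}=L^2\,\langle\xi_{uw'}+\eta_{wv},\,\xi_{uw'}+\eta_{wv}\rangle_v\ge0 .
\end{equation}
Now multiply the first expression by $a_u$ and sum over all $u<v$. The mixed terms add up to zero by \eqref{eq:balance}. The terms in $\eta$ add up to $\sum_vP_v$ by Lemma \ref{lem:hessian}. The terms in $\xi$ are the terms of $\sum_ua_uN_u(\alpha,\xi_u)$ that are quadratic in $\xi$. In this last sum, the terms linear in $\xi$ also add up to zero by \eqref{eq:balance}, and the terms without $\xi$ add up to $\langle\alpha,\alpha\rangle_{s(E)}$. Therefore
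\begin{equation}\label{eq:key}
\langle\alpha,\alpha\rangle_{s(E)}=\sum_ua_uN_u(\alpha,\xi_u)+\sum_vP_v-\sum_{u<v}a_u\Theta_{uv},
\end{equation}
and every term on the right contributes a non-positive amount.
\end{proof}

\begin{theorem}\label{thm:weak}
For $s\in\calS^k$ the following are equivalent.
\begin{enumerate}
\item $s$ is Schubert-Lorentzian.
\item For every nef $E$ on a K\"ahler manifold $X$ of dimension $k+2$, the form $\int_X\alpha\beta\,s(E)$ on $H^{1,1}(X,\RR)$ has at most one positive eigenvalue.
\item The same holds whenever $X$ is projective and $E$ is globally generated.
\end{enumerate}
\end{theorem}
\begin{proof}
For (1)$\Rightarrow$(2), apply Proposition \ref{prop:key} to $E\langle\epsilon h\rangle$ and let $\epsilon\to0$. The implication (2)$\Rightarrow$(3) is trivial. Assume (3), and write $s=\sum a_u\Sch_u$.

Let $S$ be the blow-up of $\PP^2$ in two points. On $Z_u\times S$ the form defined by $s(Q)$ restricts on $H^{1,1}(S)$ to $a_u$ times the intersection form, which has two negative eigenvalues. Hence $a_u\ge0$.

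Next let $j\ge0$ and $|v|=k+j+2$. For an ample class $A$ on $Z_v$ and a rational $\epsilon>0$, a positive multiple of $(H+\epsilon A)^j$ is the class of a connected submanifold of dimension $k+2$. Apply (3) to the restriction of $Q$ to it and let $\epsilon\to0$. By Lemma \ref{lem:hessian} we find that $M_v(sH^j)$ has at most one positive eigenvalue. The case $j=0$ is the required condition on $M_v(s)$.

It remains to show that the support $J$ is connected. Put $J_{\le v}=\{u\in J:u\le v\}$. As $W$ is directed, it suffices to prove that $J_{\le v}$ is connected or empty whenever $|v|\ge k+1$, which we do by induction on $|v|$. For $|v|=k+1$ it is clear. Let $|v|=k+j+2$ and $M=M_v(sH^j)$. By \eqref{eq:monk} the coefficient of $\Sch_z$ in $sH^j$, where $|z|=k+j$, is positive exactly when $J_{\le z}\ne\emptyset$. With $\mathbf m=(m(w,v))_{w\lessdot v}$, it follows from \eqref{eq:hessian} that $(M\mathbf m)_w>0$ if $J_{\le w}\ne\emptyset$, and that $M_{ww'}=0$ if $w\ne w'$ and $J_{\le w}\cap J_{\le w'}=\emptyset$.

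The set $J_{\le v}$ is the union of the sets $J_{\le w}$ with $w\lessdot v$, which are connected or empty. Suppose that it has two distinct components. For $i=1,2$ let $\mathbf m_i$ be obtained from $\mathbf m$ by keeping only the entries $w$ for which $J_{\le w}$ is a non-empty subset of the $i$-th component. Then $\mathbf m_1^TM\mathbf m_2=0$ and $\mathbf m_i^TM\mathbf m_i=\mathbf m_i^TM\mathbf m>0$. So $M$ has two positive eigenvalues, a contradiction.
\end{proof}

We now give some examples.

\begin{example}
Every $\Sch_u$ is Schubert-Lorentzian, by Lemma \ref{lem:hessian} and the Hodge index theorem on the surfaces $R_u^v$.
\end{example}

\begin{example}\label{ex:line}
For $r$ line bundles we have $W=\NN^r$ and $s=\sum a_\alpha x^\alpha$. Recall from \cite{RSW} that $s$ is dually Lorentzian if $s^\vee=\sum a_\alpha x^{\kappa-\alpha}/(\kappa-\alpha)!$ is Lorentzian for large $\kappa$. Up to zero rows and columns, $M_v(s)$ is the Hessian of $\partial^{\kappa-v}s^\vee$. Since M-convex sets are connected, dually Lorentzian polynomials are Schubert-Lorentzian. The converse follows from Theorem \ref{thm:strict} and \cite[Theorem 1.7]{LZ}.
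\end{example}

\begin{example}
Let $s=as_{(3)}+bs_{(2,1)}+cs_{(1,1,1)}$ in rank at least three, with $a,b,c\geq0$. For $\nu=(3,1,1)$ we get $M_\nu(s)=\left(\begin{smallmatrix}c&b\\b&a\end{smallmatrix}\right)$. All other $M_\nu(s)$ have size one, or size two and a zero on the diagonal. So $s$ is Schubert-Lorentzian if and only if $b^2\ge ac$, which also forces the support to be connected.
\end{example}

\begin{example}\label{ex:ranktwo}
In rank two let $s=\sum_ja_js_{(k-j,j)}$. The matrices of size two are $\left(\begin{smallmatrix}a_j&a_{j-1}\\a_{j-1}&a_{j-2}\end{smallmatrix}\right)$. So $s$ is Schubert-Lorentzian if and only if $(a_j)$ is non-negative and log-concave without internal zeros. Thus
$$s_{(4)}+s_{(3,1)}+2s_{(2,2)}=x_1^4+2x_1^3x_2+4x_1^2x_2^2+2x_1x_2^3+x_2^4$$
is not Schubert-Lorentzian, although it is Schur positive and dually Lorentzian. It has the Hodge-Riemann property for all sums of two ample line bundles, but not for all ample bundles of rank two.
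\end{example}

\section{Operators preserving the Schubert-Lorentzian property}\label{sec:operators}

In this section the list of types is allowed to vary. We write $\partial_i$ for the sum of the partial derivatives with respect to the Chern roots of the $i$-th member of the list.

\begin{theorem}\label{thm:operators}
The Schubert-Lorentzian classes form a closed subset of $\calS^k$. Moreover, let $s$ be Schubert-Lorentzian.
\begin{enumerate}
\item Let $s'$ be of degree $k$, for some other list of types. Suppose that for each globally generated $E'$ on a projective manifold there is a nef $E$ with $s'(E')=s(E)$. Then $s'$ is Schubert-Lorentzian. This applies to substituting direct sums, tensor products and Schur functors of bundles into $s$, and in particular to $s(x+t)$, where $t$ is the Chern class of an additional line bundle.
\item If $s'$ is Schubert-Lorentzian, then so is $s(x)s'(x')$. If the lists of types agree, then so is $s(x)s'(x)$.
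\item Split the list into two parts and write $s=\sum_zs_z(x)\Sch_z(x')$. Then every $s_z$ is Schubert-Lorentzian.
\item If $f(y_1,\ldots,y_r)$ is a Lorentzian polynomial, then $f(\partial_1,\ldots,\partial_r)s$ is Schubert-Lorentzian.
\end{enumerate}
\end{theorem}
\begin{proof}
Closedness and (1) are immediate from Theorem \ref{thm:weak}.

For (2) let $k'$ be the degree of $s'$. The support of $s(x)s'(x')$ is the product of the supports, so it is connected. We compute the matrix at $(v,v')$ on $Z_v\times Z_{v'}$ by Lemma \ref{lem:hessian}. If $(|v|,|v'|)$ is $(k+2,k')$ or $(k,k'+2)$, it is a non-negative multiple of $M_v(s)$ or $M_{v'}(s')$, padded with zeros. If $(|v|,|v'|)=(k+1,k'+1)$, it has the form $\left(\begin{smallmatrix}0&A\\A^T&0\end{smallmatrix}\right)$ with $A$ of rank at most one. In all other cases it vanishes. So it has at most one positive eigenvalue. The second claim follows from the first and (1).

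For (3), let $E$ be globally generated on a projective manifold $X$ of dimension $\deg s_z+2$. The form defined by $s(E,Q)$ on $X\times Z_z$ restricts on $H^{1,1}(X,\RR)$ to the form defined by $s_z(E)$. Now use Theorem \ref{thm:weak}.

For (4) write $f=\sum f_\alpha y^\alpha$, and for large $\kappa$ put $g(t)=\sum\alpha!f_\alpha t^{\kappa-\alpha}$. Then $g^\vee=f$, so $g$ is Schubert-Lorentzian by Example \ref{ex:line}. Let $\tilde s(x,t)$ be obtained from $s$ by adding $t_i$ to the Chern roots of the $i$-th member. The coefficient of $t^\kappa$ in $\tilde s(x,t)g(t)$ is $f(\partial_1,\ldots,\partial_r)s$, so the claim follows from (1), (2) and (3).
\end{proof}

Part (4) was known for line bundles \cite[\S5]{RSW}, and for volume polynomials $f$ of ample divisors \cite[Theorem 1.8]{LZ}. In the rest of this section the bundles are unfiltered.

\begin{proposition}\label{prop:weights}
Attach to every box $b$ a weight $t_b>0$ that decreases weakly along rows and down columns, and put $t^\lambda=\prod_{b\in\lambda}t_b$. If $s=\sum a_\lambda s_\lambda$ is Schubert-Lorentzian, then so is $s_t=\sum a_\lambda t^\lambda s_\lambda$. So are the truncations $\sum_{\lambda\subseteq\kappa}a_\lambda s_\lambda$ and $\sum_{\lambda\supseteq\kappa}a_\lambda s_\lambda$.
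\end{proposition}
\begin{proof}
The matrix with entries
\begin{equation}\label{eq:rescaled}
(t^\nu)^{-1}\,t_bt_{b'}\,M_\nu(s_t)_{bb'}
\end{equation}
agrees with $M_\nu(s)$ off the diagonal. On the diagonal, the contribution of a domino $\{b,b^-\}$ is multiplied by $t_b/t_{b^-}\le1$, because $b^-$ lies to the left of or above $b$. Decreasing diagonal entries does not increase the number of positive eigenvalues, so $s_t$ is Schubert-Lorentzian. For the truncations let the weights be $1$ on $\kappa$ and $\epsilon$ elsewhere, or $\epsilon^{-1}$ on $\kappa$ and $1$ elsewhere. In the second case multiply by $\epsilon^{|\kappa|}$. Then let $\epsilon\to0$.
\end{proof}

\begin{proposition}\label{prop:conjugate}
Whether $\sum a_\lambda s_\lambda(x_1,\ldots,x_e)$ is Schubert-Lorentzian does not depend on $e$, provided that all partitions in the support have at most $e$ rows. With the same proviso, it does not change if all partitions are conjugated.
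\end{proposition}
\begin{proof}
Suppose that $\nu$ has more than $e$ rows, and let $b$ be the last box of its last row. No partition in the support contains $b$, so all non-zero entries of $M_\nu(s)$ lie in the row or column of $b$. Such a form vanishes on a hyperplane, so it has at most one positive eigenvalue. We may therefore let $\nu$ range over all partitions of $k+2$ in Definition \ref{def:intro}. The conditions are then independent of $e$ and invariant under conjugation.
\end{proof}

\section{Ample bundles}\label{sec:ample}

For ample bundles we have to analyse the case of equality in \eqref{eq:key}. It turns out that only the terms near one element of the support are needed.

\begin{theorem}\label{thm:strict}
Assume \eqref{eq:setting}. If $s\in\calS^k$ is non-zero and Schubert-Lorentzian and $E$ is ample, then $s(E)$ has the Hodge-Riemann property on $H^{p,q}(X)$.
\end{theorem}
\begin{proof}
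Let $h$ be K\"ahler, and let $\alpha\in V$ be orthogonal to $hU$ with $\langle\alpha,\alpha\rangle_{s(E)}=0$. By Proposition \ref{prop:key} it suffices to show that $\alpha=0$.

After rescaling $h$ we have $E=E'\langle h\rangle$ with $E'$ ample. Then $s(E)=\tilde s(E',h)$, where $\tilde s(x,t)=s(x+t)$ is Schubert-Lorentzian by Theorem \ref{thm:operators}(1). We run the proof of Proposition \ref{prop:key} for $\tilde s$ and the ample list $(E',h)$, and use its notation. The poset is now $W\times\NN$. The support $J$ contains $u_0=(\id,k)$, since the coefficient of $t^k$ is $s(1,\ldots,1)>0$. By our assumption on $\alpha$, every term on the right of \eqref{eq:key} vanishes.

We claim that $\xi_{u_0w}=0$ for all $w\gtrdot u_0$. The element $w_0=(\id,k+1)$ covers only $u_0$, so $\xi_{u_0w_0}=0$ by \eqref{eq:balance}. Every other element covering $u_0$ has the form $w=(z,k)$ with $|z|=1$. Put $v=(z,k+1)$. The elements between $u_0$ and $v$ are $w$ and $w_0$, and $R_{u_0}^v=\PP^1\times\PP^1$. So we may take $w'=w_0$ in \eqref{eq:theta}. Since $\Theta_{u_0v}=0$ and $\langle\,,\rangle_v$ is definite, we get
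$$\eta_{wv}=-\xi_{u_0w_0}=0 .$$
Apart from $u_0$, the element $w$ covers only $u_1=(z,k-1)$, which exists if $k\geq1$. If $u_1\in J$, then $R_{u_1}^v=\PP^2$ and $\Theta_{u_1v}=0$ gives $\xi_{u_1w}=-\eta_{wv}=0$. So in every case \eqref{eq:balance} at $w$ reduces to $\xi_{u_0w}=0$, as claimed.

Now \eqref{eq:primitive} at $u_0$ says that $\alpha h^{k+1}=0$, and $N_{u_0}(\alpha,0)=0$ says that $\int_X\alpha\bar\alpha h^k=0$. By the classical Hodge-Riemann relations $\alpha=0$.
\end{proof}

\begin{theorem}\label{thm:converse}
Let $s\in\calS^k$. Each of the following implies that $s$ is Schubert-Lorentzian.
\begin{enumerate}
\item For every untwisted ample $E$ on a projective manifold $X$ of dimension $k+2$, the form $\int_X\alpha\beta\,s(E)$ has at most one positive eigenvalue.
\item For some $(p,q)$ with $\min(p,q)=1$ and every untwisted ample $E$ on a projective manifold $X$ of dimension $k+p+q$, the class $s(E)$ has the Hodge-Riemann property on $H^{p,q}(X)$.
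\end{enumerate}
\end{theorem}
\begin{proof}
Assume (1). Let $E$ be globally generated on a projective manifold $X$ of dimension $k+2$, and let $A$ be an ample line bundle. For every $n\ge1$ there is a finite surjection $\pi\colon X'\to X$ from a projective manifold such that $\pi^*A=(A')^{\otimes n}$ for a line bundle $A'$ \cite[Theorem 4.1.10]{Laz}. Then $\pi^*E\otimes A'$ is ample and
$$s(\pi^*E\otimes A')=\pi^*s\big(E\langle c_1(A)/n\rangle\big).$$
So the form defined by $s(E\langle c_1(A)/n\rangle)$ has at most one positive eigenvalue. Let $n\to\infty$ and apply Theorem \ref{thm:weak}.

It remains to see that (2) implies (1). By complex conjugation we may assume $q=1$. Take an abelian variety $Y$ of dimension $p-1$, an ample line bundle $A$ on $Y$ and a non-zero $\theta\in H^{p-1,0}(Y)$. Note that $\theta\,c_1(A)=0$. Let $X$ and $E$ be as in (1), let $h$ be ample on $X$, and suppose that $\alpha\in H^{1,1}(X,\RR)$ satisfies $\int_X\alpha h\,s(E)=0$. Then $\alpha\theta\in H^{p,1}(X\times Y)$ is annihilated by $(h+c_1(A))\,s(E\boxtimes A)$. By (2),
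$$0\ge\langle\alpha\theta,\alpha\theta\rangle_{s(E\boxtimes A)}=\varepsilon_{p-1,0}\int_Y\theta\bar\theta\cdot\int_X\alpha^2s(E).$$
The first factor is positive. So the form in (1) is negative semidefinite on a subspace of codimension at most one.
\end{proof}

Theorems \ref{thm:weak}, \ref{thm:strict} and \ref{thm:converse} together prove Theorem \ref{thm:main}, for an arbitrary list of filtered bundles.

\section{Applications}\label{sec:applications}

\subsection{Combinations of derived classes}
For Schur classes $s$ and P\'olya frequency sequences $(\mu_i)$, the following was proved in \cite{RT2} in a weak form and in \cite[Theorem 1.5]{LZ} in the strong form. Of all the minors in the definition of such a sequence, only those of size at most two matter.

\begin{corollary}\label{cor:multipliers}
For a non-zero sequence $\mu_0,\ldots,\mu_k\ge0$ the following are equivalent.
\begin{enumerate}
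\item The sequence is log-concave without internal zeros.
\item For every Schubert-Lorentzian class $s$ of degree $k$ in unfiltered bundles, $\sum_i\mu_is^{(i)}(x)t^i$ is Schubert-Lorentzian.
\end{enumerate}
In this case, if $s\neq0$, $E$ is ample, $h$ is K\"ahler and \eqref{eq:setting} holds, then $\sum_i\mu_is^{(i)}(E)h^i$ has the Hodge-Riemann property on $H^{p,q}(X)$.
\end{corollary}
\begin{proof}
Assume (1). The sequence is a limit of positive log-concave sequences, so by closedness we may assume that it is positive. The diagrams belonging to the variable $t$ have one row. Give the $i$-th box of this row the weight $\mu_i/\mu_{i-1}$ for $i\le k$, and all later boxes a sufficiently small constant weight. Give all boxes of the other diagrams the weight $1$. Then (2) follows from Proposition \ref{prop:weights} applied to $s(x+t)$.

Conversely take $s=c_k$ in rank $k$, so that $s^{(i)}=c_{k-i}$. The support of $\sum\mu_ic_{k-i}t^i$ is connected only if there are no internal zeros. For $2\le j\le k$ its matrix at $((1^{k+2-j}),(j))$ is $\left(\begin{smallmatrix}\mu_j&\mu_{j-1}\\\mu_{j-1}&\mu_{j-2}\end{smallmatrix}\right)$, which gives log-concavity.

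If $s\ne0$, then $s^{(k)}=s(1,\ldots,1)>0$, so all $s^{(i)}$ with $i\le k$ are non-zero. The last statement is therefore a case of Theorem \ref{thm:strict}.
\end{proof}

\subsection{Schubert log-concavity of derived classes}
For unfiltered bundles Lu and Zheng \cite[Theorem 1.11]{LZ} proved the next statement under the hypothesis that $s(x)s(x')$ is a Hodge-Riemann polynomial. By Theorem \ref{thm:operators}(2) this hypothesis holds as soon as $s$ is one, and we follow their idea of doubling the variables.

\begin{corollary}\label{cor:logconcave}
If $s$ is Schubert-Lorentzian and $1\le i\le j$, then $s^{(i)}s^{(j)}-s^{(i-1)}s^{(j+1)}$ has non-negative coefficients in the basis $(\Sch_z)$.
\end{corollary}
\begin{proof}
Put $n=i+j$, fix $z$ of length $2\deg s-n$, and let $\beta_l$ be the coefficient of $\Sch_z$ in $s^{(l)}s^{(n-l)}$. Then $\sum_l\beta_lt_1^lt_2^{n-l}$ is the coefficient of $\Sch_z$ in $s(x+t_1)s(x+t_2)$, so it is Schubert-Lorentzian by Theorem \ref{thm:operators}. In two variables this means that $(\beta_l)$ is non-negative and log-concave without internal zeros. Since $\beta_l=\beta_{n-l}$, the sequence increases weakly for $l\le n/2$. Hence $\beta_i\ge\beta_{i-1}$.
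\end{proof}

\subsection{Supports}
The supports of Lorentzian polynomials are exactly the M-convex sets \cite{BH}. We finish with the corresponding statement for partitions. Let $J$ be a set of partitions of $k$ with at most $e$ rows. For a partition $\nu$ of $k+2$ put
$$J_\nu=\Big\{\mathbf e_b+\mathbf e_{b'}\ :\ M_\nu\Big(\sum_{\lambda\in J}s_\lambda\Big)_{bb'}\ne0\Big\},$$
where the $\mathbf e_b$ are basis vectors indexed by the removable boxes of $\nu$. Thus $J_\nu$ records the ways of reaching $J$ from $\nu$, with a domino counted as twice its removable box.

\begin{theorem}\label{thm:supports}
The following are equivalent.
\begin{enumerate}
\item $J$ is the support of a Schubert-Lorentzian class.
\item $J$ is connected and every $J_\nu$ is M-convex or empty.
\item $\sum_{\lambda\in J}2^{-n(\lambda)-n(\lambda')}s_\lambda$ is Schubert-Lorentzian.
\end{enumerate}
\end{theorem}
\begin{proof}
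A quadratic form with non-negative coefficients and at most one positive eigenvalue has M-convex support \cite[Theorem 2.25]{BH}. This gives (1)$\Rightarrow$(2), and (3)$\Rightarrow$(1) is trivial.

Assume (2). By \cite[Theorem 3.10]{BH} the polynomial $\sum_{\alpha\in J_\nu}x^\alpha/\alpha!$ is Lorentzian. Its Hessian is the $0$-$1$ matrix $A_\nu$ with the same non-zero positions as $M_\nu(s)$, where $s=\sum_{\lambda\in J}s_\lambda$. So $A_\nu$ has at most one positive eigenvalue. Give the box in row $i$ and column $j$ the weight $2^{2-i-j}$, so that the class in (3) is $s_t$. The matrix \eqref{eq:rescaled} agrees with $A_\nu$ off the diagonal. Each diagonal entry receives $1/2$ from each of at most two dominoes, so it is at most the corresponding entry of $A_\nu$. Hence $M_\nu(s_t)$ has at most one positive eigenvalue.
\end{proof}

\begin{remark}
The whole theory of \cite{RSW} already occurs for a single bundle. Let $\rho$ be a partition with $e$ rows and $\rho_i-\rho_{i+1}\ge k+3$ for $i<e$, and let $f=\sum a_\alpha x^\alpha$ be homogeneous of degree $k$ in $e$ variables. No vertical domino can be removed from $\rho+\gamma$ when $\gamma\in\NN^e$ and $|\gamma|=k+2$. So, up to zero rows and columns, $\sum a_\alpha s_{\rho+\alpha}$ has the same matrices as $f$ has in Example \ref{ex:line}. It is therefore Schubert-Lorentzian if and only if $f$ is dually Lorentzian. In particular, for every matroid on $e$ elements and of rank $k$, whether representable or not, the sum of the Schur classes $s_{\rho+\alpha}(E)$ over the indicator vectors $\alpha$ of its bases has the Hodge-Riemann property for all ample bundles $E$ of rank $e$.
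\end{remark}

\end{document}
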